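\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Spectral Estimates for Rotating Waves by Sturm Comparison]{Second Order Spectral Estimates for Rotating Waves by Sturm Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating waves of a nonlinear wave equation on the unit disk are governed by the operator $L_\alpha=-\Delta+\alpha^2\del_\theta^2$, which is of mixed type for $\alpha>1$. K\"ubler obtained a second order expansion for the Bessel zeros $j_{xk,k}$ and classified the spectrum of $L_\alpha$ whenever
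\[
\sigma=\frac{\pi}{\sqrt{\alpha^2-1}-\arccos\frac1\alpha}
\]
is rational. We give a short proof of both results. It consists of one change of variables in Bessel's equation, Sturm's bounds for the distance between consecutive zeros, and a telescoping sum. The argument yields the second order coefficient in closed form and corrects the value of the limit point which appears when $4$ divides the numerator of $\sigma$. We also include a direct proof of the resulting symmetry breaking for ground states.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B\subset\R^2$ be the unit disk, $p>2$ and $m\in\R$. A \emph{rotating wave} is a solution of
\[
\left\{
\begin{aligned}
\del_t^2v-\Delta v+mv&=|v|^{p-2}v\quad&&\text{in $\R\times\B$,}\\
v&=0&&\text{on $\R\times\del\B$}
\end{aligned}
\right.
\]
which in polar coordinates has the form $v(t,r,\theta)=u(r,\theta-\alpha t)$ with $\alpha>0$. Its profile $u$ then solves
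\begin{equation}\label{eq:reduced}
L_\alpha u+mu=|u|^{p-2}u\quad\text{in $\B$},\qquad u=0\quad\text{on $\del\B$},
\end{equation}
where $L_\alpha\coloneqq-\Delta+\alpha^2\del_\theta^2$. The wave is nonstationary precisely when $u$ is nonradial.

K\"ubler and Weth \cite{KW} treated the range $\alpha\le1$, in which $L_\alpha$ is elliptic or degenerate elliptic. For $\alpha>1$ the operator is hyperbolic near $\del\B$, and a variational approach requires information on its spectrum. We regard $L_\alpha$ as the self-adjoint operator which is diagonal in the usual basis of Dirichlet eigenfunctions of $\B$. Its set of eigenvalues is
\[
\Sigma\coloneqq\{\lambda_{\ell,k}:\ell\in\N_0,\ k\in\N\},\qquad \lambda_{\ell,k}\coloneqq j_{\ell,k}^2-\alpha^2\ell^2,
\]
where $j_{\nu,k}$ is the $k$-th positive zero of the Bessel function $J_\nu$. Each pair $(\ell,k)$ accounts for one or two basis functions. The structure of $\Sigma$ is determined by
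\[
\sigma=\sigma(\alpha)\coloneqq\frac{\pi}{\phi(\alpha)},\qquad\text{where}\quad \phi(y)\coloneqq\sqrt{y^2-1}-\arccos\frac1y\quad\text{for $y>1$.}
\]
Indeed, Elbert and Laforgia \cite{EL} showed that $j_{\sigma k,k}/(\sigma k)\to\alpha$ as $k\to\infty$, so the two terms in $\lambda_{\ell,k}$ nearly cancel when $\ell$ is close to $\sigma k$. K\"ubler excluded accumulation points for an unbounded sequence of velocities in \cite{K1}, and then treated all rational $\sigma$ in \cite{K2}.

The purpose of this paper is to give short proofs of the main results of \cite{K2}. The first one is the following expansion \cite[Theorem 1.2]{K2}, which we obtain with an explicit coefficient and with $O(k^{-3})$ in place of $o(k^{-2})$.

\begin{theorem}\label{thm:expansion}
Let $x>0$ and $\alpha\coloneqq\sigma^{-1}(x)$. As $k\to\infty$,
\[
\frac{j_{xk,k}}{k}-x\alpha=-\frac{\pi}{4k}\frac{\alpha}{\sqrt{\alpha^2-1}}+\frac{\zeta_x}{k^2}+O\left(\frac1{k^3}\right),
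\qquad
\zeta_x=\frac{\alpha\,(12\alpha^2+8-3\pi^2)}{96\,x\,(\alpha^2-1)^2}.
\]
\end{theorem}

The second one is the spectral gap theorem \cite[Theorem 1.3]{K2}.

\begin{theorem}\label{thm:gap}
Let $\alpha>1$, and suppose that $\sigma(\alpha)=q_1/q_2$ with coprime $q_1,q_2\in\N$ and $4\nmid q_1$. Then:
\begin{itemize}
\item[(i)] Every element of $\Sigma$ has finite multiplicity.
\item[(ii)] For some $c>0$, every nonzero $\lambda_{\ell,k}$ satisfies $|\lambda_{\ell,k}|\ge c\,j_{\ell,k}$.
\item[(iii)] No real number is an accumulation point of $\Sigma$.
\end{itemize}
\end{theorem}

The alternative hypothesis in \cite{K2}, that $q_2$ is even, forces $q_1$ to be odd and is therefore covered. The remaining rational values of $\sigma$ behave differently.

\begin{theorem}\label{thm:resonant}
Let $\alpha>1$, and suppose that $\sigma(\alpha)=q_1/q_2$ with coprime $q_1,q_2\in\N$ and $4\mid q_1$. Then the $k\in\N$ for which $\ell=\sigma(k-\frac14)$ is an integer form an infinite arithmetic progression, along which
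\[
\lambda_{\ell,k}\to\Lambda\coloneqq\frac{\alpha^2(3\alpha^2+2)}{12(\alpha^2-1)^2}.
\]
If $\Sigma_*$ denotes the set of these eigenvalues, then $\Sigma\setminus\Sigma_*$ is unbounded in both directions, and (i)--(iii) of Theorem~\ref{thm:gap} hold for the eigenvalues in $\Sigma\setminus\Sigma_*$.
\end{theorem}

This is \cite[Theorem 1.4]{K2}, except for the value of the limit. The value $2\alpha\sigma\zeta_\sigma$ stated there is too small, see Remark~\ref{rem:limit}.

The proofs in \cite{K2} follow the zeros as the order varies. They start from Watson's integral formula for $\del_\nu j_{\nu,k}$, and they require estimates for integrals of modified Bessel functions, two successive refinements of the bounds in \cite{K1}, and a separate expansion of $\del_\nu j_{\nu,k}$. We keep the order fixed and let the index vary instead. In the variable $t=\nu\phi(r/\nu)$, the distance between consecutive zeros of $J_\nu(r)$ is slightly less than $\pi$. Summing the deficits from the $k$-th zero to infinity gives
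\begin{equation}\label{eq:rule}
\nu\phi(y)=\pi\left(k-\frac14\right)+\frac{3y^2+2}{24\,\nu\,(y^2-1)^{3/2}}+O(\nu^{-2}),\qquad y=\frac{j_{\nu,k}}{\nu},
\end{equation}
as long as $y$ stays away from $1$. The sum never reaches the turning point $r=\nu$, and the only asymptotic input is the leading behavior of $j_{\nu,n}$ for \emph{fixed} $\nu$. All three theorems can be read off from \eqref{eq:rule}. In particular, the divisibility condition comes from the constant $\frac14$.

As an asymptotic formula, \eqref{eq:rule} is classical. It can be extracted from the large order expansions of Debye and Olver \cite{Olver}; see also \cite{Sher}. The idea of applying Sturm's theorem to zeros whose behavior at infinity is known appears in Hethcote \cite{Hethcote}. Closest to our argument is the work of Filonov, Levitin, Polterovich and Sher \cite{FLPS}, who combine Liouville's transformation and Sturm comparison for the phase function of $J_\nu+iY_\nu$. They show that $\nu\phi(y)-\pi(k-\frac14)$ lies between $0$ and the second term on the right of \eqref{eq:rule}. This would suffice for Theorem~\ref{thm:gap}, but it does not determine $\zeta_x$ or $\Lambda$. We use none of these results. Our contribution is a derivation of \eqref{eq:rule} in less than a page, by comparison with constant coefficient equations only, together with the direct passage from \eqref{eq:rule} to the theorems above.

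For completeness, we also prove the application to \eqref{eq:reduced} given in \cite[Theorem 1.6]{K2}. The definition of ground states is recalled in Section~\ref{sec:ground}.

\begin{theorem}\label{thm:ground}
Let $2<p<4$ and let $\alpha$ be as in Theorem~\ref{thm:gap}. Then \eqref{eq:reduced} has a ground state for every $m\in\R$, and all ground states are nonradial if $m$ is sufficiently large.
\end{theorem}

Section~\ref{sec:prelim} lists the textbook facts which we need. In Section~\ref{sec:zeros} we prove \eqref{eq:rule} and Theorem~\ref{thm:expansion}. Theorems~\ref{thm:gap} and \ref{thm:resonant} follow in Section~\ref{sec:spectrum}. Section~\ref{sec:ground} contains the proof of Theorem~\ref{thm:ground} and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

The function $\phi$ satisfies
\begin{equation}\label{eq:phi}
\phi'(y)=\frac{\sqrt{y^2-1}}{y}\in(0,1),\qquad \phi(y)=y-\frac\pi2+o(1)\quad\text{as $y\to\infty$},
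\end{equation}
and $\phi(y)\to0$ as $y\to1$. Hence $\phi$ and $\sigma$ are diffeomorphisms from $(1,\infty)$ onto $(0,\infty)$.

For each fixed $\nu\ge0$ we have
\begin{equation}\label{eq:classical}
j_{\nu,1}>\nu,\qquad j_{\nu,n}=\pi\left(n+\frac\nu2-\frac14\right)+o(1)\quad\text{as $n\to\infty$},
\end{equation}
see \cite[\S15.3]{Watson} and \cite[(10.21.19)]{DLMF}. No uniformity in $\nu$ is needed. By \eqref{eq:classical}, only finitely many pairs $(\ell,k)\in\N_0\times\N$ have $j_{\ell,k}$ below any given bound.

Finally, we use Sturm's comparison theorem in its simplest form. Suppose that $w\not\equiv0$ solves $w''+qw=0$ with $q$ continuous, and that $0<q_-\le q\le q_+$ between two consecutive zeros of $w$ at distance $d$, where $q_\pm$ are constants. Then
\begin{equation}\label{eq:sturm}
d\sqrt{q_-}\le\pi\le d\sqrt{q_+}.
\end{equation}

\section{Estimates for zeros of Bessel functions}\label{sec:zeros}

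\subsection{The basic estimate}
For $y>1$ we write $z=\sqrt{y^2-1}$ and introduce the positive decreasing functions
\[
a(y)\coloneqq\frac14\left(\frac1{z^2}+\frac6{z^4}+\frac5{z^6}\right),\qquad
b(y)\coloneqq\frac1{8z}+\frac5{24z^3}=\frac{3y^2+2}{24z^3}.
\]

\begin{proposition}\label{prop:basic}
For $\nu>0$ and $k\in\N$, set $y\coloneqq j_{\nu,k}/\nu$ and $e_{\nu,k}\coloneqq\nu\phi(y)-\pi(k-\frac14)$. Then
\[
e_{\nu,k}>0\qquad\text{and}\qquad
\left|e_{\nu,k}-\frac{b(y)}{\nu}\right|\le\frac{a(y)}{\nu^2}\left(\frac\pi2+\frac{b(y)}{4\nu}\right).
\]
In particular, for any $y_0>1$, we have uniformly in $\nu\ge1$ and all $k$ with $y\ge y_0$ that
\begin{equation}\label{eq:uniform}
e_{\nu,k}=\frac{b(y)}{\nu}+O(\nu^{-2})=O(\nu^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
We first let $y>1$ be a free variable and put $D\coloneqq y\frac{d}{dy}$. Bessel's equation for $u(y)\coloneqq J_\nu(\nu y)$ reads $D^2u+\nu^2z^2u=0$. We have $D\phi=z$ and $Dz^\gamma=\gamma(z^\gamma+z^{\gamma-2})$ for $\gamma\in\R$, and the latter rule gives
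\[
zDz^{-1/2}+Dz^{1/2}=0,\qquad D^2z^{-1/2}=az^{3/2},\qquad Db=-\tfrac12az.
\]
Now make the Liouville transformation $t=\nu\phi(y)$, $u=z^{-1/2}w(t)$. Since $Dt=\nu z$, the first two identities yield $D^2u=z^{3/2}(\nu^2w''+aw)$. Hence
\[
w''+(1+V)w=0\quad\text{on $(0,\infty)$},\qquad\text{where }V(t)\coloneqq\frac{a(y)}{\nu^2}.
\]
The function $V$ is positive and decreasing, and the third identity shows that
\begin{equation}\label{eq:intV}
\frac12\int_t^\infty V=\frac{b(y)}{\nu}.
\end{equation}

The zeros of $w$ are the points $t_n\coloneqq\nu\phi(j_{\nu,n}/\nu)$, $n\in\N$. By \eqref{eq:phi} and \eqref{eq:classical}, the numbers $e_n\coloneqq e_{\nu,n}=t_n-\pi(n-\frac14)$ tend to $0$ as $n\to\infty$. Let $d_n\coloneqq t_{n+1}-t_n$ and $W\coloneqq\sqrt{1+V}-1$, so that $W$ is again positive and decreasing. Since $\pi-d_n=e_n-e_{n+1}$, Sturm's bounds \eqref{eq:sturm} become
\[
d_nW(t_{n+1})\le e_n-e_{n+1}\le d_nW(t_n).
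\]
Thus $d_n<\pi$, and $e_n$ decreases strictly to $0$, which proves $e_k>0$. The integral of $W$ over $[t_n,t_{n+1}]$ lies between the same two bounds. It therefore differs from $e_n-e_{n+1}$ by at most $\pi(W(t_n)-W(t_{n+1}))$. Summing over $n\ge k$, we obtain
\[
\left|e_k-\int_{t_k}^\infty W\right|\le\pi W(t_k)\le\frac\pi2V(t_k).
\]
Finally, $0\le\frac12V-W=\frac12W^2\le\frac18V(t_k)V$ on $[t_k,\infty)$. Integrating this and using \eqref{eq:intV} with $t=t_k$ gives the claim.
\end{proof}

\subsection{The second order expansion}
Fix $\alpha>1$, and set $s\coloneqq\sqrt{\alpha^2-1}$ and
\[
\delta=\delta_{\nu,k}\coloneqq\pi\left(k-\frac14-\frac{\nu}{\sigma(\alpha)}\right).
\]
Since $\phi(\alpha)=\pi/\sigma(\alpha)$, the definition of $e_{\nu,k}$ can be rewritten as
\begin{equation}\label{eq:identity}
\nu\bigl(\phi(y)-\phi(\alpha)\bigr)=\delta_{\nu,k}+e_{\nu,k},\qquad y=\frac{j_{\nu,k}}{\nu}.
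\end{equation}

\begin{corollary}\label{cor:expansion}
If $\nu\to\infty$ and $\delta=\delta_{\nu,k}$ remains bounded, then
\begin{equation}\label{eq:expansion}
j_{\nu,k}=\alpha\nu+\frac{\alpha\delta}{s}+\frac{\alpha\,(3\alpha^2+2-12\delta^2)}{24s^4\,\nu}+O(\nu^{-2}).
\end{equation}
\end{corollary}

\begin{proof}
Let $h\coloneqq\phi(y)-\phi(\alpha)$. Since $e_{\nu,k}>0$, we have $h>\delta/\nu$, so $y$ stays away from $1$ and \eqref{eq:uniform} applies. Then \eqref{eq:identity} gives $h=O(\nu^{-1})$, hence $y=\alpha+O(\nu^{-1})$, and therefore
\[
h=\frac\delta\nu+\frac{b(\alpha)}{\nu^2}+O(\nu^{-3}).
\]
By \eqref{eq:phi}, the first two derivatives of $\phi^{-1}$ at $\phi(\alpha)$ are $\alpha/s$ and $-\alpha/s^4$. Consequently,
\[
y=\alpha+\frac\alpha s\,h-\frac{\alpha}{2s^4}\,h^2+O(h^3).
\]
It remains to insert $h$ and multiply by $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
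For $\nu=xk$ and $\sigma(\alpha)=x$ we have $\delta=-\pi/4$. Now divide \eqref{eq:expansion} by $k$.
\end{proof}

\begin{remark}
The properties of $\zeta_x$ established in \cite[Section 4.1]{K2} are visible from its closed form, in which $1/x=\phi(\alpha)/\pi$. It is continuous, vanishes only for $\alpha^2=\frac{\pi^2}4-\frac23$, and tends to $\frac1{8\pi}$ as $x\to0$. It tends to $-\infty$ as $x\to\infty$, because $\phi(\alpha)\sim s^3/3$ as $\alpha\to1$ and $20<3\pi^2$.
\end{remark}

\section{Results for Rotating Waves}

\subsection{The spectrum of $L_\alpha$}\label{sec:spectrum}
Let $\sigma(\alpha)=q_1/q_2$ with coprime $q_1,q_2\in\N$. For $(\ell,k)\in\N_0\times\N$ we then have
\begin{equation}\label{eq:delta}
\delta_{\ell,k}=\frac{\pi}{4q_1}\bigl(q_1(4k-1)-4q_2\ell\bigr).
\end{equation}
We call $(\ell,k)$ \emph{resonant} if $\delta_{\ell,k}=0$, that is, if $\ell=\sigma(k-\frac14)$.

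\begin{lemma}\label{lem:gap}
All but finitely many nonresonant pairs satisfy $|\lambda_{\ell,k}|\ge j_{\ell,k}/(2q_1)$.
\end{lemma}

\begin{proof}
Since $\lambda_{\ell,k}=(j_{\ell,k}-\alpha\ell)(j_{\ell,k}+\alpha\ell)$, there would otherwise be a sequence of distinct nonresonant pairs with $|j_{\ell,k}-\alpha\ell|<1/(2q_1)$. Along this sequence $\ell\to\infty$ and $y=j_{\ell,k}/\ell\to\alpha$, so $e_{\ell,k}\to0$ by \eqref{eq:uniform}. But $0<\phi'<1$, so \eqref{eq:identity} and \eqref{eq:delta} give
\[
|j_{\ell,k}-\alpha\ell|\ge\ell\,|\phi(y)-\phi(\alpha)|\ge\frac{\pi}{4q_1}-e_{\ell,k}.
\]
As $\pi/4>1/2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $4k-1$ is odd and $4\nmid q_1$, no pair is resonant by \eqref{eq:delta}. Lemma~\ref{lem:gap} thus shows that every bounded interval contains $\lambda_{\ell,k}$ for only finitely many pairs, which gives (i) and (iii). For (ii), we decrease the constant $1/(2q_1)$ to accommodate the finitely many exceptional pairs with $\lambda_{\ell,k}\ne0$.
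\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resonant}]
Now $q_2$ is odd and coprime to the integer $q_1/4$. Hence $\sigma(k-\frac14)$ is an integer if and only if $4k\equiv1\pmod{q_2}$, and this defines one residue class. Along the resonant pairs, \eqref{eq:expansion} with $\delta=0$ yields
\[
\lambda_{\ell,k}=\left(\frac{\alpha(3\alpha^2+2)}{24s^4\,\ell}+O(\ell^{-2})\right)\bigl(2\alpha\ell+O(\ell^{-1})\bigr)\to\Lambda.
\]
The eigenvalues in $\Sigma\setminus\Sigma_*$ arise from nonresonant pairs only, so (i)--(iii) follow from Lemma~\ref{lem:gap} as before.

Since $\Sigma_*$ is bounded, it remains to see that $\Sigma$ is unbounded in both directions. Clearly $\lambda_{0,k}\to\infty$. Moreover, if $j_{\ell,1}/\ell\ge y_0>1$, then \eqref{eq:uniform} gives $\ell\phi(y_0)\le\frac{3\pi}4+O(\ell^{-1})$, which fails for large $\ell$. Thus $j_{\ell,1}/\ell\to1$, and for every $\alpha>1$ we obtain
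\begin{equation}\label{eq:first}
\lambda_{\ell,1}\sim-(\alpha^2-1)\ell^2\qquad\text{as $\ell\to\infty$.}
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}\label{rem:limit}
Our formulas give
\[
\Lambda=2\alpha\sigma\zeta_\sigma+\frac{\pi^2\alpha^2}{16(\alpha^2-1)^2}.
\]
The last term is missing in \cite[Theorem 1.4]{K2}. In the proof given there, the difference quotient of $\nu\mapsto j_{\nu,k}$ over $[\sigma k-\frac\sigma4,\sigma k]$ is replaced by the derivative at the left endpoint. This causes an error of order $k^{-1}$, which contributes to the limit. As a numerical illustration, take $\sigma=4$, so that $\alpha^2\approx4.47349$. Then $\lambda_{3,1},\lambda_{7,2},\lambda_{11,3}$ are approximately $0.445$, $0.469$, $0.473$, while $\Lambda\approx0.476$ and $2\alpha\sigma\zeta_\sigma\approx0.248$.
\end{remark}

\begin{remark}
Corollary~\ref{cor:expansion} also applies to irrational $\sigma$, a case left open in \cite{K2}. By \cite[Theorem 440]{HW}, there are then infinitely many pairs with $|\ell/\sigma+\frac14-k|<3/\ell$. For these, \eqref{eq:expansion} gives $j_{\ell,k}-\alpha\ell=O(\ell^{-1})$, so $\lambda_{\ell,k}$ stays bounded. Hence, for $\alpha>1$, the operator $L_\alpha$ has compact resolvent if and only if the hypothesis of Theorem~\ref{thm:gap} holds.
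\end{remark}

\subsection{Ground states and symmetry breaking}\label{sec:ground}
Let $p$ and $\alpha$ be as in Theorem~\ref{thm:ground}. We use the variational setting of \cite{K1,K2}, which is based on \cite{SW}. Enumerate the orthonormal basis of eigenfunctions as $(\psi_i)_i$. Let $j_i$ be the Bessel zero and $\mu_i$ the eigenvalue of $L_\alpha+m$ belonging to $\psi_i$, and write $u_i\coloneqq\int_\B u\psi_i$. Consider the Hilbert space
\[
E\coloneqq\Bigl\{u\in L^2(\B):\sum_i(1+|\mu_i|)u_i^2<\infty\Bigr\}=E^+\oplus E^0\oplus E^-,
\]
split according to the sign of $\mu_i$. By Lemma~\ref{lem:gap}, we have $|\mu_i|\ge j_i/(4q_1)$ for all but finitely many $i$. Hence $\dim E^0<\infty$, and $E$ embeds into the domain of the fourth root of the Dirichlet Laplacian, which embeds into $H^{1/2}(\B)$. Since $p<4$, the fractional Rellich theorem shows that $E$ embeds compactly into $L^p(\B)$.

Writing $|\cdot|_p$ for the norm of $L^p(\B)$, we set
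\[
Q(u,v)\coloneqq\sum_i\mu_iu_iv_i,\qquad \Phi(u)\coloneqq\frac12Q(u,u)-\frac1p|u|_p^p\qquad\text{for $u,v\in E$.}
\]
The generalized Nehari manifold $\cN$ consists of those $u\in E\setminus(E^0\oplus E^-)$ for which $\Phi'(u)$ vanishes on $\R u+E^0+E^-$. It contains every nontrivial critical point, and $\Phi(u)=(\frac12-\frac1p)|u|_p^p$ on $\cN$. A \emph{ground state} is a critical point of $\Phi$ at the level $\inf_\cN\Phi$.

For existence we use the dual variational method, in the spirit of \cite{BCN}. The comparison of growth rates in $m$ is due to \cite{K1}.

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Let $p'=p/(p-1)$, and let $X\subset L^{p'}(\B)$ be the annihilator of $E^0$. For $f\in X$, define $Kf\in E^+\oplus E^-$ by $Q(Kf,v)=\int_\B fv$ for all $v\in E$. Then $K:X\to L^p(\B)$ is compact and symmetric, so
\[
M\coloneqq\sup\Bigl\{\int_\B fKf:\ f\in X,\ |f|_{p'}\le1\Bigr\}>0
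\]
is attained at some $f$ with $|f|_{p'}=1$. The Lagrange multiplier rule gives $Kf-M|f|^{p'-2}f\in E^0$. It follows that $M^{-1/(p-2)}|f|^{p'-2}f$ is a critical point of $\Phi$ with $L^p$-norm $M^{-1/(p-2)}$.

Now let $u\in\cN$ be arbitrary. Then $g\coloneqq|u|^{p-2}u\in X$, and $w\coloneqq Kg-u$ is $Q$-orthogonal to $u$ and to $E^-$. In particular $Q(w,w)\ge0$, and so
\[
M|u|_p^{2p-2}\ge\int_\B gKg=Q(u,u)+Q(w,w)\ge|u|_p^p.
\]
Thus the critical point found above is a ground state, and every ground state satisfies $|u|_p^{p-2}=1/M$.

Next, let $m\ge1$, and let $C$ denote constants independent of $m$. Take the largest $\ell$ with $\mu\coloneqq\lambda_{\ell,1}+m>0$. By \eqref{eq:first}, it exists and $\ell\le C\sqrt m$. Since $j_{\ell,1}<j_{\ell+1,1}$ (see \cite[\S15.22]{Watson}), we have
\[
\mu\le\lambda_{\ell,1}-\lambda_{\ell+1,1}\le\alpha^2(2\ell+1)\le C\sqrt m.
\]
Testing $M$ with a corresponding eigenfunction and using H\"older's inequality gives $1/M\le C\mu\le C\sqrt m$.

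On the other hand, a radial critical point $u\neq0$ lies in $H_0^1(\B)$ and satisfies $|\nabla u|_2^2+m|u|_2^2=|u|_p^p$. The Gagliardo--Nirenberg inequality then yields
\[
|u|_p^2\le C|\nabla u|_2^{2-4/p}|u|_2^{4/p}\le Cm^{-2/p}|u|_p^p,
\]
that is, $|u|_p^{p-2}\ge m^{2/p}/C$. Since $2/p>1/2$, such a function is not a ground state when $m$ is large.
\end{proof}

\end{document}
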